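\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\def\e{{\rm e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ch}{\mathop{\rm ch}\nolimits}
\newcommand{\sh}{\mathop{\rm sh}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\title{Neutral particle decay in magnetic field:\\ the complete semiclassical width at any energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the weak-field asymptotics, both exponent and prefactor, for the decay of a neutral particle in a uniform magnetic field into any number of massive scalars. The masses and charges are arbitrary, and so is the energy above threshold. We prove that the worldline instanton is unique, has one negative mode, and reproduces the exact lowest-order width averaged over Landau level oscillations. For $\nu\to\ell^-W^+$ we include the Standard Model spins and obtain a formula that is uniform in the lepton mass. It therefore holds below, near and above the critical field of the lepton.
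\end{abstract}

\section{Introduction}

The magnetic fields of pulsars and magnetars open decay channels that are closed in vacuum. A photon can convert into a pair, and a neutrino into a charged lepton and a $W$-boson,
\be\label{reaction}
\nu\to\ell^-W^+ .
\ee
In a weak field these reactions proceed by tunnelling. Whether a particle escapes from the source depends on its mean free path, so one needs the prefactor of the width as well as its exponent.

The known expressions for the width of (\ref{reaction}) assume a neutrino energy $\omega\gg m_W$, together with a hierarchy between the field $H$ and the lepton mass. The crossed-field approximation \cite{Borisov,Erdas,KM} was applied to $eH\ll m_\ell^2$. Kuznetsov, Mikheev and Serghienko \cite{KMS} treated $eH\gg m_\ell^2$ by neglecting the lepton mass.

Satunin \cite{Satunin} applied worldline instantons \cite{Affleck,Dunne} to a scalar model of the reaction. He reduced the problem to a saddle point in two proper times and found $\Gamma\propto\e^{-S}$ in two limits,
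\be\label{AB}
S_A=\frac{\sqrt3\,m_\ell m_W^2}{\omega eH}\quad\Big(\omega\gg\frac{m_W^2}{m_\ell}\Big),\qquad
S_B=\frac{m_W^4}{4\omega^2eH}\quad\Big(m_W\ll\omega\ll\frac{m_W^2}{m_\ell}\Big).
\ee
The crossover was computed numerically and the prefactor was left open. For photon decay, where the final masses are equal, Baier and Katkov \cite{BK} obtained the exponent and prefactor at non-ultrarelativistic energies by stationary phase. They compared the result numerically with the averaged Landau level sum. Crossed-field exponents for two-body reactions with unequal masses are discussed in \cite{Kurilin}. Recently Gorsky and Poluboyarinov \cite{GP} applied composite instantons to decays of charged particles, with exponential accuracy.

Here we solve the weak-field problem for a neutral particle with any number of massive decay products, at any energy above threshold. The saddle point is derived from the exact lowest-order width, with an error estimate. For the reaction (\ref{reaction}) we obtain a single formula, eq.~(\ref{SM}), which contains both limits (\ref{AB}) with their prefactors. It also covers intermediate fields, heavy leptons and energies comparable to $m_W$. The technical parts of the proofs are given in the appendices.

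\section{The width of neutral particle decay}

Let a real scalar $\xi$ of mass $M\ge0$ interact with $N\ge2$ distinct complex scalars,
\be
\mathcal L_{int}=g\,\xi\,\phi_1\cdots\phi_N+h.c.
\ee
The fields $\phi_i$ have masses $m_i>0$ and charges $q_ie$. The charges add up to zero and are not all zero. We consider one of the two conjugate channels, at order $g^2$, and write $b=eH$.

A boost along the field makes the momentum $k$ of $\xi$ orthogonal to it, so that $\omega^2=k^2+M^2$. The decay is a tunnelling process in the domain
\be\label{domain}
M<\sum_i m_i<\omega .
\ee

Introduce the functions
$$
c_i(\theta)=q_i\coth q_i\theta,\qquad d_i(\theta)=\frac{q_i}{\sh q_i\theta},
$$
both equal to $1/\theta$ if $q_i=0$. They satisfy $c_i'=-d_i^2$, $c_i''=2c_id_i^2$ and $c_i^2-d_i^2=q_i^2$. Up to its gauge phase, the Euclidean propagator is \cite{Schwinger}
$$
G_i(r)=\frac{b}{16\pi^2}\int_0^\infty\frac{d\theta}{\theta}\,d_i(\theta)
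\exp\Big[-\frac{m_i^2\theta}{b}-\frac{b\,r_\parallel^2}{4\theta}-\frac b4c_i(\theta)r_\perp^2\Big].
$$
The phases cancel in the product of the $N$ propagators. Its Fourier transform is Gaussian and gives the self-energy
\be\label{Sigma}
\Sigma=\frac{g^2b^{N-2}}{(4\pi)^{2N-2}}\int_0^\infty\frac{d^N\theta}{AC}\prod_i\frac{d_i}{\theta_i}\;\e^{-s/b},
\ee
where
\be\label{s}
s=\sum_im_i^2\theta_i-\frac{\omega^2}{A}+\frac{k^2}{C},\qquad A=\sum_i\frac1{\theta_i},\qquad C=\sum_ic_i(\theta_i).
\ee
For $N=2$ and $M=0$, $s/b$ is the instanton action of \cite{Satunin}.

The width is $\Gamma={\rm Im}\,\Sigma/\omega$. To find it, put $\theta_i=t/x_i$ with $\sum x_i=1$. Then $t=1/A$ and $d^N\theta/(A\prod\theta_i)=dt\,dx/\prod x_i$, where $dx$ is the measure on the simplex. Expanding the transverse propagators in Landau levels $\varepsilon_i=(2j+1)|q_i|b$ gives
$$
\frac{\prod_i d_i}{C}\,\e^{-k^2/bC}=\int d\mu_k(\varepsilon)\,\e^{-\sum\theta_i\varepsilon_i/b}.
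$$
For a neutral product $\varepsilon_i$ is continuous. The measure $\mu_k$ is positive, because it is the Fourier transform of a product of projector kernels, which is positive definite.

The $t$-integral of each term is $b/(Y-\omega^2-i0)$, with $Y=\sum(m_i^2+\varepsilon_i)/x_i$. Ultraviolet divergences affect only the real part. The imaginary part $\pi b\,\delta(Y-\omega^2)$ equals the integral of the same exponential along a vertical line, divided by $2i$. Hence $\Gamma\ge0$ and, for any $t_0>0$,
\be\label{exact}
\Gamma=\frac{g^2b^{N-2}}{(4\pi)^{2N-2}\,\omega}\int\frac{dx}{\prod x_i}\int_{t_0-i\infty}^{t_0+i\infty}\frac{dt}{2i}\;\frac{\prod d_i}{C}\,\e^{-s/b}.
\ee
This formula is exact in $b$, as a distribution in $\omega$.

The stationary points of $s$ obey $N$ coupled transcendental equations. They can be replaced by a maximization in two variables. For $0\le h\le\tau$ define
\be\label{F}
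f_i(\theta)=m_i^2\theta+\frac{\tau^2}{\theta}-h^2c_i(\theta),\qquad
F(\tau,h)=\sum_i\inf_{\theta>0}f_i(\theta)-2\omega\tau+2kh .
\ee
In Appendix A we prove the following.

\medskip\noindent
{\bf (I)} {\it Throughout the domain (\ref{domain}), $s$ has exactly one stationary point $\theta^*$ with all $\theta_i^*>0$. Its Hessian $s''$ has one negative and $N-1$ positive eigenvalues. The function $F$ is strictly concave for $0<h<\tau$, and}
\be\label{var}
s_*\equiv s(\theta^*)=\max F>0 .
\ee
{\it The maximum lies at $\tau=\omega/A$, $h=k/C$, and $\theta_i^*$ is the minimum of $f_i$ there.}
\medskip

Gaussian integration around this instanton gives
\be\label{G0}
\Gamma_0=\frac{g^2b^{N-2}(2\pi b)^{N/2}}{2\omega\,(4\pi)^{2N-2}}\;
\frac{1}{AC\sqrt{|\det s''|}}\prod_i\frac{d_i}{\theta_i}\;\e^{-s_*/b},
\ee
with all quantities taken at $\theta^*$. For any $N$ the determinant reduces to a $2\times2$ one, see (\ref{det}).

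One cannot expect $\Gamma\simeq\Gamma_0$ at each energy, since for $N=2$ the exact width has inverse square root singularities at the Landau thresholds. We therefore average over a narrow energy window, keeping $\xi$ on shell. Let $\chi\ge0$ be any smooth even function with support in $[-1,1]$ and unit integral. Measuring masses in a fixed unit, put
\be
\langle X\rangle=\int du\,\chi(u)X(\omega_u),\qquad \omega_u^2=\omega^2+\delta\, u,\qquad\delta=b^\gamma,\quad\tfrac12<\gamma<1 .
\ee
In Appendix B we prove the following.

\medskip\noindent
{\bf (II)} {\it As $b\to0$, uniformly on compact subsets of the domain (\ref{domain}),}
\be\label{main}
\langle\Gamma/\Gamma_0\rangle=1+O(b^{2\gamma-1}).
\ee

Since $\Gamma\ge0$, a second averaging shows that $\langle\Gamma/\Gamma_0\rangle\to1$ for wider windows too.

As an example, take $\omega\to\infty$ at fixed masses. Then $\theta_i\to0$ and $c_i\simeq1/\theta+q_i^2\theta/3$, so that
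$\inf f_i\simeq2\sqrt{(\tau^2-h^2)(m_i^2-q_i^2h^2/3)}$. Maximizing over the small quantity $\tau^2-h^2$ leaves
\be
s_*\simeq\frac1\omega\max_h\;h\Big[\Big(\sum_i\sqrt{m_i^2-q_i^2h^2/3}\Big)^2-M^2\Big].
\ee
For $M=0$ and two unit charges this gives $8m^3/3\omega$ when the masses are equal, and $bS_A$ when they are very different.

\section{The width of neutrino decay $\nu\to\ell^-W^+$}

We now turn to the Standard Model with a massless neutrino, $k=\omega$. Index 1 refers to the lepton and index 2 to the $W$. We write $\Theta=\theta_1+\theta_2$ and $\lambda=m_\ell^2/m_W^2$.

We start from the Feynman-gauge self-energy, eqs.~(3) and (9)--(11) of \cite{KMS}. It is the sum of a $W$ loop and a Goldstone loop, the latter with relative weight $\lambda$. In Euclidean proper time the propagators differ from scalar ones only by spin matrices. The lepton carries the factor
$$
(\hat p_\parallel+m_\ell)\,\e^{\theta_1\sigma}-\frac{\hat p_\perp}{\ch\theta_1},
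$$
where $\hat p=\hat p_\parallel-\hat p_\perp$ is the contraction of $p$ with the Dirac matrices, and $\sigma$ is twice the spin projection opposite to the field. The $W$ carries the factor $1$ for polarizations in the plane of time and field, and $\e^{\pm2\theta_2}$ for spin $\pm1$ along the field.

The term $m_\ell$ drops out by chirality. The rest is linear in the loop momentum, which can therefore be replaced by the centre of the Gaussian,
$$
p_\parallel=x_1k_\parallel,\qquad \frac{p_\perp}{\ch\theta_1}=v\,k_\perp,\qquad x_1=\frac{\theta_2}{\Theta},\qquad v=\frac{\sh\theta_2}{\sh\Theta}.
$$
The trace with the neutrino density matrix $\hat kP_L$ has three parts.
\begin{itemize}
\item The Goldstone loop gives $2\lambda\omega^2(x_1\ch\theta_1-v)$.
\item The $W$ polarizations in the plane of time and field annihilate the $\hat k_\parallel$ term, by the two-dimensional identity $\gamma^\alpha\hat a\gamma_\alpha=0$. From the $\hat k_\perp$ term they give $-4\omega^2v$.
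\item The circular polarizations annihilate the $\hat k_\perp$ term. In the $\hat k_\parallel$ term, angular momentum conservation pairs lepton spin $\mp1/2$ with $W$ spin $\pm1$. This gives $4\omega^2x_1\ch(\theta_1+2\theta_2)$.
\end{itemize}
The squared vertex constant is $2\sqrt2G_Fm_W^2$. The exact width is thus (\ref{exact}) with the replacement, under the integral,
\be\label{n}
g^2\to4\sqrt2\,G_Fm_W^2\omega^2n,\qquad
n=x_1\big[2\ch(\theta_1+2\theta_2)+\lambda\ch\theta_1\big]-(2+\lambda)v .
\ee
The passage to the vertical contour is unchanged, because $n$ depends on $t$ only through a convergent series in $\e^{-\theta_i}$. At real $\theta_i$ we have $x_1>v$, so $n>0$.

For a light lepton the integral over $x_1$ is not Gaussian. Appendix C shows that a single Bessel function accounts for this. The result is
\be\label{SM}
\Gamma_\nu=\frac{G_Fm_W^2\,\omega b}{2\sqrt2\,\pi}\;\frac{n\;\mathcal B(z)}{\Theta\sh\Theta\,\sqrt{|\det s''|}}\;\e^{-s_*/b},
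\ee
where all quantities are taken at the instanton and
$$
\mathcal B(z)=\sqrt{\frac{2z}{\pi}}\;\e^zK_1(z),\qquad z=\frac{2m_\ell^2\theta_1}{b}.
$$

\noindent
{\bf (III)} {\it Let $\Gamma$ be the exact lowest-order width of the reaction (\ref{reaction}). Fix $\omega>m_W$ and $\epsilon>0$. Then $\langle\Gamma/\Gamma_\nu\rangle\to1$ as $b\to0$, uniformly in $0<m_\ell\le\omega-m_W-\epsilon$.}
\medskip

No condition is imposed on the ratio $eH/m_\ell^2$. We now expand (\ref{SM}) in three regimes.

{\it Small $\theta_1$ and $\theta_2$.} Here
$$
n\simeq\tfrac13x_1\Theta^2\big[2(1+x_1)(2+x_1)+\lambda(1-x_1)(2-x_1)\big].
$$
The bracket is the polynomial that appears in the crossed-field width \cite{KM,KMS}. For $\lambda\ll1$ the saddle is at $\theta_1=\sqrt3m_W^2/2m_\ell\omega$, $\theta_2=\sqrt3m_\ell/\omega$ \cite{Satunin}. There $n=4\theta_1\theta_2/3$ and $\sqrt{|\det s''|}=2\omega^2\theta_2/3$. For $z\gg1$ we obtain
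$$
\Gamma_\nu\simeq\frac{\sqrt2\,G_Fm_\ell b}{\sqrt3\,\pi}\,\e^{-S_A},
$$
which is the result of \cite{Borisov}, including its normalization.

{\it Large $\theta_1$, any energy.} Replacing $\coth\theta_1$ by $1$ changes $s$ by $O(\omega^2\e^{-2\theta_1})$ and makes the saddle equations elementary. With $p_W^2=(\omega-m_\ell)^2-m_W^2$ they give $x_1=m_\ell/\omega$, $\e^{2\theta_2}=\omega^2/p_W^2$, and
\be\label{LLL}
s_*=\frac12\Big[\omega^2-p_W^2-p_W^2\ln\frac{\omega^2}{p_W^2}\Big],\qquad\det s''=-\frac{4\omega^2\theta_2^2p_W^2}{\Theta^3}.
\ee
For $m_\ell\ll m_W$ the width becomes
\be\label{light}
\Gamma_\nu\simeq\frac{G_Fm_W^2\,b^{3/2}}{\pi\sqrt{2\pi}\;p_W^2\ln(\omega^2/p_W^2)}\;z\e^zK_1(z)\;\e^{-s_*/b},\qquad
z\simeq\frac{m_\ell\omega}{b}\ln\frac{\omega^2}{p_W^2}.
\ee
This expression does not require $\omega\gg m_W$. If $\omega\gg m_W$ and $m_\ell=0$, it reduces to the asymptotics $G_Fb^{3/2}\e^{-S_B}/\pi\sqrt{2\pi}$ of \cite{KMS}. The terms linear in $m_\ell$ multiply that result by $zK_1(z)$, with $z\simeq m_\ell m_W^2/\omega b$.

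{\it The crossover, $m_\ell\ll m_W\ll\omega$.} Now $\theta_2\ll\min(1,\theta_1)$. With $y=\theta_1$ and $L(y)=\coth y-1/y$,
\be\label{sL}
s\simeq m_\ell^2y+m_W^2\theta_2-\omega^2\theta_2^2L(y).
\ee
Eliminating $\theta_2=m_W^2/2\omega^2L$ gives the solution in parametric form,
\be\label{param}
\omega=\frac{m_W^2}{2m_\ell}\frac{\sqrt{L'(y)}}{L(y)},\qquad s_*=m_\ell^2\Big[y+\frac{L(y)}{L'(y)}\Big].
\ee
The limits $y\to0$ and $y\to\infty$ are $S_A$ and $S_B$. Setting $s_*=eH$ gives in closed form the effective threshold curve that was computed numerically in \cite{Satunin}.

As a last check of (\ref{n}), keep $y$ real and integrate over $\theta_2$ in the imaginary direction, using (\ref{sL}) and $n\simeq2\theta_2(\ch y/y-1/\sh y)$. This gives
\be\label{Phi}
\Gamma\simeq\frac{G_Fb^{3/2}S_B}{\pi\sqrt{2\pi}}\int_0^\infty dy\,\frac{\sh y\ch y-y}{y^2\sh^2y\;L^{3/2}}\exp\Big[-\frac{S_B}{L}-\frac{m_\ell^2y}{b}\Big].
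\ee
At $m_\ell=0$ it coincides with eqs.~(26)--(28) of \cite{KMS}. Unlike (I)--(III), eq.~(\ref{Phi}) is a formal leading-order expansion, for which we give no error estimate.

\section{Discussion}

The instanton calculation is usually trusted for the exponent and checked against other methods in special cases. For neutral particle decay in a uniform magnetic field we have shown that it gives the full leading asymptotics of the averaged width. This holds in the whole tunnelling domain and for any number of massive products. Other saddles, with complex proper times, can only produce oscillations that disappear on averaging.

The lepton mass matters even well above the critical field. Its effect is governed by $z\simeq m_\ell m_W^2/\omega eH$ and not only by $m_\ell^2/eH$. At the magnetar cutoff estimated in \cite{KMS}, $eH=10\,m_e^2$ and $\omega=0.6$~PeV, one has $z\simeq2.1$ and $zK_1(z)\simeq0.26$. The width there is about four times smaller than in the massless approximation.

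Our results have some limitations. They refer to the lowest order in the coupling and treat the $W$ as stable. Channels with a virtual $W$ are not included and may dominate when $s_*/b$ is large. Massless neutral decay products are not covered by (I) and (II). Finally, the error estimates are proved for $b\to0$ at fixed $\omega$. We have not proved that they are uniform as $\omega\to\infty$, so the use of (\ref{SM}) at PeV energies is supported by the high-energy checks above.

\appendix
\section{Uniqueness of the instanton and the negative mode}

{\it Concavity.} Comparing the Taylor coefficients of $\sh^3u=(\sh3u-3\sh u)/4$ and $u^3\ch u$ gives Lazarevi\'c's inequality $u^3\ch u\le\sh^3u$. Equivalently, $\theta^3c_id_i^2\le1$. So for $h<\tau$
\be
D_i\equiv f_i''=\frac{2\tau^2}{\theta^3}-2h^2c_id_i^2>0 .
\ee
Since $f_i\to\infty$ at both ends, it has a unique minimum. Its value $\sigma_i(\tau,h)$ is smooth. Differentiating, and omitting the index $i$,
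\be\label{sigma2}
\sigma_{\tau\tau}=\frac2\theta-\frac{4\tau^2}{\theta^4D}=-\frac{4h^2cd^2}{\theta D},\qquad
\sigma_{hh}=-2c-\frac{4h^2d^4}{D},\qquad
\sigma_{\tau h}=\frac{4\tau hd^2}{\theta^2D}.
\ee
Therefore
$$
\sigma_{\tau\tau}\sigma_{hh}-\sigma_{\tau h}^2=\frac{8h^2d^2(c^2-d^2)}{\theta D}=\frac{8h^2d^2q^2}{\theta D}.
$$
Every $\sigma_i$ is thus concave for $0<h<\tau$, and its Hessian is negative definite if $q_i\ne0$. Hence $F''$ is negative definite, and $F$ has at most one stationary point.

{\it Existence.} On the closed cone $0\le h\le\tau$ the function $F$ is upper semicontinuous. From $|q_i|\le c_i\le1/\theta+|q_i|$ we get
$$
2m_i\sqrt{\tau^2-h^2}-|q_i|h^2\le\sigma_i\le2m_i\tau-|q_i|h^2 .
$$
The upper bound and $\omega>\sum m_i$ imply that $F\to-\infty$ at infinity and that $F\le0$ at $h=0$. At $h=\tau$ the limit $\theta\to0$ shows that $\sigma_i\le0$, so again $F\le0$.

The infimum of $(\omega\tau-kh)/\sqrt{\tau^2-h^2}$ over the cone is $M<\sum m_i$. By the lower bound, $F$ is therefore positive at some points near the origin. So $F$ attains a positive maximum inside the cone.

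{\it Relation to $s$.} Given positive $\theta_i$, put $\tau=\omega/A$ and $h=k/C$. Then $0<h<\tau$, because $C>A$, and $\partial s/\partial\theta_i=f_i'(\theta_i)$. On the other hand, $F_\tau=2(\tau A-\omega)$ and $F_h=2(k-hC)$, with $A$ and $C$ evaluated at the minima of the $f_i$. The stationary points of $s$ and $F$ are thus in one-to-one correspondence. Substitution shows that $s=F$ there.

{\it The negative mode.} Differentiating (\ref{s}) twice gives
\be
s''_{ij}=D_i\delta_{ij}+\frac{2h^2}{C}d_i^2d_j^2-\frac{2\tau^2}{A}\frac1{\theta_i^2\theta_j^2}.
\ee
This is a positive definite matrix minus a matrix of rank one, so it has at most one non-positive eigenvalue. Its determinant is
\begin{align}
\det s''&=\prod_iD_i\,\Big[\Big(1-\frac{2\tau^2}{A}\sum_i\frac1{\theta_i^4D_i}\Big)\Big(1+\frac{2h^2}{C}\sum_i\frac{d_i^4}{D_i}\Big)+\frac{4\tau^2h^2}{AC}\Big(\sum_i\frac{d_i^2}{\theta_i^2D_i}\Big)^2\Big]\notag\\
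&=-\frac{\det F''}{4AC}\prod_iD_i<0,\label{det}
\end{align}
where the second line follows from (\ref{sigma2}). This proves (I).

\section{The saddle point estimate}

Below, $K$ and $a$ denote positive constants independent of $b$. An asterisk marks values at the instanton, and $\tau,h$ are fixed at the maximum of $F$.

Let $w=t-1/C$. At fixed $M$ the function $s$ is linear in $\omega^2$, with slope $-w$. Hence $s_*(\omega_u)=s_*-w_*\delta u+O(\delta^2)$. Since $\Gamma\ge0$, it suffices to show that
$$
J\equiv\int du\,\chi(u)\,\e^{-w_*\delta u/b}\,\omega_u\Gamma(\omega_u)=\omega\Gamma_0\,\big[1+O(\delta^2/b)\big].
$$
Use (\ref{exact}) with $t=t_*+i\varphi$, and let $\tilde\chi(\zeta)=\int\chi(u)\e^{\zeta u}du$. Then
\be\label{J}
J=\frac{g^2b^{N-2}}{(4\pi)^{2N-2}}\int\frac{dx}{\prod x_i}\int\frac{d\varphi}{2}\,\frac{\prod d_i}{C}\,\e^{-s/b}\;\tilde\chi\Big(\frac{\delta(w-w_*)}{b}\Big).
\ee
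To justify the interchange of integrals, insert a factor $\e^{-\epsilon\varphi^2}$, which smears the delta functions. It can then be removed by dominated convergence, using the bounds below. The main point is that this one contour works for all $x$.

{\it Dependence on $x$.} At $\varphi=0$ we have $A=\omega/\tau$, so $-\omega^2/A=\tau^2A-2\omega\tau$. Also $k^2/C\ge2kh-h^2C$. Therefore
\be\label{bx}
s(t_*,x)-s_*\ge\sum_i\big[f_i(t_*/x_i)-f_i(\theta_i^*)\big].
\ee
By the strict convexity of the $f_i$, the right side is at least $a|x-x^*|^2$. Near the boundary of the simplex it grows as $a\sum1/x_i$.

{\it Dependence on $\varphi$.} Denote values at $\varphi=0$ and the same $x$ by a superscript $0$. For $\alpha>0$,
$$
\re\tanh(\alpha+i\psi)=\frac{\sh2\alpha}{\ch2\alpha+\cos2\psi}\ge\tanh\alpha ,
$$
so $\re(1/c_i)\ge1/c_i^0$. Put $\eta_i=c_i/C$, so that $\sum\eta_i=1$. As for impedances connected in parallel,
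\be\label{bphi}
\re\frac1C=\sum_i|\eta_i|^2\re\frac1{c_i}\ge\sum_i\frac{|\eta_i|^2}{c_i^0}\ge\frac1{C^0}.
\ee
The last step is the Cauchy--Schwarz inequality. Equality in (\ref{bphi}) requires $\eta_i=c_i^0/C^0$ for all $i$, and $\sin(q_j\varphi/x_j)=0$ for every charged particle $j$. In that case $c_j=c_j^0$, and hence $C=C^0$.

Consequently
$$
\Delta\equiv\re s-s_*=\big[s(t_*,x)-s_*\big]+k^2\Big[\re\frac1C-\frac1{C^0}\Big]
$$
is a sum of two non-negative terms. If $\Delta=0$, then $x=x^*$ and $w-w_*=i\varphi$. Near the instanton $\Delta\ge a(|x-x^*|^2+\varphi^2)$, since $\re(1/c_j)-1/c_j^0\ge a\varphi^2$ there for a charged $j$.

{\it A bound on the integrand.} On the contour $\re\theta_i\ge t_*$, so the $d_i$ are bounded. Also $\re c_i>0$ for all $i$, and $\re c_j\ge|q_j|\tanh|q_j|t_*$ for a charged $j$. Hence $1/C$ is bounded and $w-w_*=i\varphi+O(1)$. Moreover,
$$
|\re(w-w_*)|\le\Big|\frac1{C^0}-\frac1{C_*}\Big|+\Big(\re\frac1C-\frac1{C^0}\Big)\le K\sqrt\Delta .
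$$
Integration by parts gives $|\tilde\chi(\zeta)|\le K\e^{|\re\zeta|}(1+|\zeta|)^{-p}$ for any fixed $p$. The factor $\e^{|\re\zeta|}$ is harmless, because $K\delta\sqrt\Delta-\Delta/2\le K^2\delta^2/2$ and $\delta^2/b\to0$. We obtain
\be\label{bound}
\big|\e^{-(s-s_*)/b}\,\tilde\chi\big|\le K\,\e^{-\Delta/2b}\Big(1+\frac{\delta|w-w_*|}{b}\Big)^{-p}.
\ee

{\it Away from the instanton.} Outside a fixed neighbourhood of $(x^*,\varphi=0)$ we have $\Delta+|w-w_*|\ge a$. On compact sets this follows from continuity and the description of the zeros of $\Delta$. Elsewhere it follows from the growth of $\Delta$ near the boundary of the simplex and of $|w|$ at large $\varphi$. The same growth makes (\ref{J}) converge. Since $b/\delta=b^{1-\gamma}$ and $p$ is arbitrary, this region contributes less than $\e^{-s_*/b}$ times any power of $b$.

{\it Near the instanton.} Here $s$ has a stationary point whose Hessian in $(x,\varphi)$ has positive definite real part. With $\tilde\chi$ replaced by $1$, the integral equals its Gaussian approximation up to a relative error $O(b)$ \cite{Hormander}. The Gaussian integral is positive, as one sees by integrating over $\varphi$ first. Returning to the variables $\theta_i$, it gives $\omega\Gamma_0$.

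Finally, $\chi$ is even, so $|\tilde\chi(\zeta)-1|\le|\zeta|^2\e^{|\re\zeta|}$. Near the instanton $|w-w_*|^2\le K\Delta$. The replacement of $\tilde\chi$ by $1$ thus costs a relative error $O(\delta^2/b)$. All constants are locally uniform in the parameters, and (II) follows.

\section{The light lepton}

Write $m=m_\ell$ and $x=x_1$. The integrand is that of (\ref{J}), with the amplitude $n/[x(1-x)\sh\Theta]$. This amplitude is bounded by $K\e^{\re\theta_2}/(1-x)$, uniformly in $m$. Its growth at $x\to1$ is overcome by the $W$ term in (\ref{bx}).

To prove uniformity it is enough to consider sequences $b\to0$ along which $m$ converges. If the limit is positive, Appendix B applies and $\mathcal B\to1$. So let $m\to0$, at any rate relative to $b$.

{\it The instanton.} Put $\rho=m^2/x$ and write $s=\rho t+R(t,x)$. The function $R$ does not depend on $m$. It is smooth up to $x=0$, where $\coth\theta_1-1$ vanishes with all its derivatives, and
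$$
R(t,0)=(m_W^2-\omega^2)t+\frac{\omega^2}2(1-\e^{-2t}).
$$
This function has a non-degenerate maximum at $\bar t=\frac12\ln[\omega^2/(\omega^2-m_W^2)]$, and $R_x(\bar t,0)=\omega^2\bar t$.

In terms of $X=x/m$ the saddle equations read
$$
\frac mX+R_t(t,mX)=0,\qquad \frac t{X^2}=R_x(t,mX).
$$
At $m=0$ they have the non-degenerate solution $t=\bar t$, $X=1/\omega$. By the implicit function theorem and (I), the quantities $t_*$, $x^*/m$ and $s_*$ are smooth in $(m,\omega)$ up to $m=0$. The reduction of the average to the integral $J$ therefore remains valid. In the limit, $\tau=\omega\bar t>h=\omega(1-\e^{-2\bar t})/2$.

{\it Localization.} The $W$ term in (\ref{bx}) alone gives $\Delta\ge a(x-x^*)^2$, so (\ref{bound}) holds uniformly in $m$. For the lepton term, the inequality $\coth\theta\le1+1/\theta$ gives
$$
f_1(\theta)+h^2\ge m^2\theta+\frac{\tau^2-h^2}{\theta},
$$
whereas $f_1(\theta_1^*)+h^2=O(m)$. Hence $\Delta\ge a(x+\rho)-O(m)$, and only small $x$ and $\rho$ matter.

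For small $x$ and bounded $\varphi$ we have $1/C\to(1-\e^{-2t})/2$, so $|w-w_*|\ge a|\varphi|-o(1)$. By (\ref{bound}), the region outside a small fixed neighbourhood of $x=\rho=\varphi=0$ contributes less than $\e^{-s_*/b}$ times any power of $b$.

{\it The local integral.} Let $Q=(x-x^*)^2/x$ and $\kappa=t_*m^2/x^{*2}$, so that $\kappa\to\omega^2\bar t$. Stationarity in $x$ gives
$$
s(t_*,x)-s_*=\kappa Q+O\big((x-x^*)^2\big)=\kappa Q\,[1+O(x)].
$$
Stationarity in $t$ gives
$$
s_t(t_*,x)=O(|x-x^*|+|\rho-\rho_*|)=O\big(\sqrt{(x+\rho)Q}\big).
$$
The term linear in $\varphi$ is therefore small compared with $Q+\varphi^2$, and
$$
s-s_*=\Big[\kappa Q+\frac12|R_{tt}(\bar t,0)|\varphi^2\Big](1+o(1))
$$
as $x,\rho,\varphi\to0$.

In the region $Q+\varphi^2\le\Lambda b$ we have $x+\rho=O(m+\Lambda b)$. There the amplitude tends to a constant and $\tilde\chi\to1$. The $\varphi$-integral is Gaussian, and the $x$-integral is
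\be\label{bessel}
\int_0^\infty dx\,\e^{-\kappa Q/b}=2x^*\e^zK_1(z),\qquad z=\frac{2\kappa x^*}{b}=\frac{2m^2\theta_1^*}{b}.
\ee
The function $\e^zK_1(z)$ changes by a bounded factor when $z$ is rescaled by a constant. So the part $Q+\varphi^2>\Lambda b$ of the neighbourhood has relative weight $O(\e^{-a\Lambda})$, uniformly in $z$, and we may let $\Lambda\to\infty$ after $b\to0$. The integral (\ref{bessel}) is at least $b/\kappa$, so the outer region is negligible as well.

In the Gaussian approximation $s_{xx}\simeq2\kappa/x^*$ is large while $s_{tx}=O(1)$. That approximation therefore amounts to replacing (\ref{bessel}) by $x^*\sqrt{2\pi/z}$. The ratio of the two expressions is $\mathcal B(z)$, which proves (III).

\end{document}
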